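\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\om{\Omega}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\K{{\cal K}}
\def\Hs{{\cal H}}
\def\Ad{\mathop{\rm Ad}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}

\begin{document}

\begin{center}
{\bf COMPLETENESS OF THE DUAL LOOP ALGEBRA\\[3mm]
IN NON-ABELIAN GAUGE THEORIES}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Wilson loops and their electric duals are shown to be a complete set of
observables for every compact connected gauge group, on the lattice and in
the continuum Loop Representation. The smallest loops already generate every
observable that conserves the center flux of 't Hooft. For $SU(N)$, the terms
of the Kogut-Susskind Hamiltonian generate every observable that also commutes
with charge conjugation. The result can fail for disconnected groups.
\end{abstract}

Electric-magnetic duality allows Abelian gauge theories to be described by two
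families of loop operators, whose exchange relation depends only on a linking
number. Leal [1] observed that these operators carry the whole gauge invariant
content of the theory. He also remarked that their Yang-Mills counterparts,
the order and disorder operators of 't Hooft [2], do not, and left the
non-Abelian problem open. The Abelian algebra has since been understood on
manifolds of general topology [3]. The non-Abelian one has become central to
the study of generalized symmetries and of local operator algebras [4-6].

In this letter we determine exactly the algebra generated by Wilson loops and
their electric duals, for any compact connected Lie group $G$. The dual
operators are labelled by all the conjugacy classes of $G$, and not only by
its center $Z$. We find that the only physical operators commuting with the
elementary loops of both kinds are the functions of the center flux through
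closed surfaces. Completeness follows, and so does the uniqueness of 't
Hooft's topological algebra. We work first on a lattice, and then pass to the
continuum Loop Representation (L.R.).

Let $X$ be a finite connected graph with link set $E$, together with a family
of simple closed paths of at least three links, the plaquettes. Two plaquettes
are adjacent if they share a link. We assume that:
\begin{itemize}
\item[(i)] every link lies on a plaquette, and two plaquettes share at most
one link;
\item[(ii)] any two plaquettes through a vertex $v$ are joined by a sequence
of plaquettes in which consecutive ones share a link ending at $v$;
\item[(iii)] no link lies on all the plaquettes.
\end{itemize}
This covers open or periodic cubic lattices of side at least three, and all
sufficiently fine triangulations of compact connected manifolds, in any
spatial dimension $d\geq2$.

A configuration is a point $U\in G^E$, its holonomy along a path $\gamma$ is
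$U(\gamma)$, and $\Hs=L^2(G^E)$ with the Haar measure. For an irreducible
representation $\rho$ with character $\chi_\rho$, a loop $\gamma$, an element
$g\in G$ and a link $e$, set
\begin{align}
W_\rho(\gamma)\Psi(U)&=\chi_\rho(U(\gamma))\,\Psi(U),\\
\om_g(e)\Psi(U)&=\int_G dh\,\Psi(\dots,hgh^{-1}U_e,\dots).\label{om}
\end{align}
The operator (\ref{om}), used in [5], is the dual loop that encircles $e$. It
multiplies the matrix elements of $\rho(U_e)$ by $\chi_\rho(g)/\dim\rho$. The
projector on them is therefore
\begin{equation}
\Pi_\rho(e)=\dim\rho\int_G dg\,\overline{\chi_\rho(g)}\,\om_g(e).\label{pi}
\end{equation}
Fix a bi-invariant metric on $G$, and let $\nabla_e$ and $\Delta_e$ be the
gradient and the Laplacian in $U_e$. The electric energy $-\Delta_e$ is a
function of the projectors (\ref{pi}).

Any $\zeta\in Z^E$ acts by $\om_\zeta\Psi(U)=\Psi(\zeta U)$. If $\zeta$ equals
$g\in Z$ on the links that cross a hypersurface $\Sigma$ positively, and $1$
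on those that do not cross it, then
\begin{equation}
\om_\zeta W_\rho(\gamma)=\rho(g)^{{\cal L}}\,W_\rho(\gamma)\om_\zeta,
\label{da}
\end{equation}
where ${\cal L}$ is the intersection number of $\gamma$ and $\Sigma$. In
${\mathbb R}^d$ this is the linking number of $\gamma$ and $\partial\Sigma$.
Equation (\ref{da}) is the dual algebra of [1] for $G=U(1)$, and that of [2]
for $G=SU(N)$. For non-Abelian $G$ it cannot be complete, because adjoint
Wilson loops commute with all its generators.

To include the Hamiltonian later, we carry along a group $\Theta$ of
automorphisms of $G$. Either $\Theta$ is trivial, which is the main case, or
$G=SU(N)$, $N\geq3$, and $\Theta$ consists of the identity and complex
conjugation. Let $\K$ be the compact group of transformations
\begin{equation}
U_f\longmapsto\zeta_f\,k_v\,\theta(U_f)\,k_w^{-1}\qquad(f:v\to w),\label{K}
\end{equation}
where $k_v\in G$, $\theta\in\Theta$, and $\zeta\in Z^E$ is a cocycle, that is,
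$\zeta(s)=1$ for every plaquette $s$. The gauge group $\K_0$ is the subgroup
with $\zeta=1$, $\theta=1$.

By a polynomial we mean a finite linear combination of matrix elements of
representations. A {\it trace} is a $\Theta$-invariant polynomial class
function $\varphi$ on $G$. Let $\A$ be the von Neumann algebra generated by
the spectral projectors of the $\Delta_e$ and by the functions
$\varphi(U(s))$, for all traces $\varphi$ and plaquettes $s$. With a prime
denoting the commutant, our main result is that {\it for every compact
connected Lie group and every lattice obeying (i)-(iii),}
\begin{equation}
\A=\K'.\label{main}
\end{equation}
The inclusion $\A\subset\K'$ is clear. For trivial $\Theta$, the algebra
generated by the $W_\rho(s)$ and $\om_g(e)$ lies between $\A$ and $\K'$, so
(\ref{main}) identifies it too.

Before deriving the opposite inclusion we collect some elementary facts. Fix a
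maximal torus $T$, the diagonal one for $SU(N)$. An automorphism of $G$ that
fixes $T$ pointwise is inner, and polynomial class functions restrict onto the
Weyl invariant polynomials on $T$ [7]. For group elements, ``generate'' will
mean ``generate a dense subgroup of''. Almost every element of $G$ generates a
maximal torus. A closed subgroup containing $T$ is determined by a set of
roots and a subgroup of the Weyl group. There are thus finitely many of them,
and the proper ones have measure zero since $G$ is connected. This gives the
classical fact that almost every pair of elements generates $G$.

Call a plaquette {\it inner} if it shares at least two of its links with
others. By (i) and (ii), any two plaquettes are connected through adjacent
ones. Hence every shared link lies on an inner plaquette: otherwise the
plaquettes through it would have no further neighbors, against (iii). A {\it
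chain} is a triple $(p,q,r)$ in which $p$ and $r$ meet $q$ along different
links $e$ and $e'$. Each of the three has a link that belongs to neither of
the other two. Chains exist, so $X$ has at least three independent cycles.
Removing any link leaves a connected graph with at least two.

We say that $U$ is {\it generic} if the following hold:
\begin{itemize}
\item each plaquette holonomy generates a maximal torus;
\item the holonomies of any two adjacent plaquettes, based at an end of their
common link, generate $G$;
\item for each link $e$, the holonomies of the based loops avoiding $e$
generate $G$.
\end{itemize}
The last two conditions involve at least two independent Haar variables, so
almost every $U$ is generic.

We also need a form of the Stone-Weierstrass theorem. Let ${\cal F}$ be a
unital $*$-algebra of continuous functions on a compact metric probability
space, and let $F$ be continuous.

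\smallskip\noindent
(SW) {\it Suppose that, within a set of full measure, points not separated by
${\cal F}$ are not separated by $F$. Then $F$ is a limit of elements of
${\cal F}$, both in $L^2$ and strongly as a multiplication operator.}
\smallskip

Indeed, take $F$ real and choose a compact subset of that set with measure
close to one. There $F$ is uniformly approximated by real elements of
${\cal F}$. Truncating these at $\pm\sup|F|$ keeps them in the uniform closure
of ${\cal F}$. We obtain a bounded sequence that converges to $F$ in measure,
which proves (SW).

The derivation of (\ref{main}) now takes four steps. Let $\B$ be the
$*$-algebra of polynomials on $G^E$ whose multiplication operators belong to
$\A$. Its elements are $\K$-invariant. Write $U\sim U'$ if they all take equal
values at $U$ and $U'$.

\smallskip\noindent
(A) {\it If $F,F'\in\B$, then $\nabla_eF\cdot\nabla_eF'\in\B$. For real
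$F\in\B$, the flow of the vector field $\nabla_eF$ preserves the relation
$\sim$.}
\smallskip

The joint eigenspaces of the $\Delta_e$ are finite dimensional, and their
algebraic sum is the space of polynomials. Any $S\in\A'$ therefore preserves
that space, on which
\begin{equation}
[[\Delta_e,F],F']=2\,\nabla_eF\cdot\nabla_eF'.
\end{equation}
So $S$ commutes with the right hand side, which then lies in $\A''=\A$. Thus
$\nabla_eF$ is a derivation of $\B$. Along its flow every element of $\B$ is
an analytic function of time, whose Taylor coefficients are elements of $\B$
evaluated at the initial point. This proves (A).

Next, let $s=f_1\cdots f_n$ be a plaquette, and let $s_i$ be the same loop
read starting with the link $f_i$. Given integers $m_1,\dots,m_n$, consider
the substitution of paths
\begin{equation}
\sigma:\ f_i\longmapsto s_i^{m_i}f_i,\label{sub}
\end{equation}
which leaves the other links fixed. It sends $s$ to $s^{1+\sum m_i}$, and acts
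on configurations by $(\sigma U)_f=U(\sigma f)$.

\smallskip\noindent
(B) {\it If $F\in\B$, then $F\circ\sigma\in\B$.}
\smallskip

Since $F\circ\sigma$ is a polynomial, by (SW) it is enough to show that
$U\sim U'$ implies $\sigma U\sim\sigma U'$ for generic $U$. Traces agree on
$U(s)$ and $U'(s)$, so these are conjugate up to $\Theta$. Now $\sigma$
commutes with $\Theta$ and with gauge transformations. Applying these
separately to $U$ and $U'$, we may assume that both take the values
$\tau_0=(u,1,\dots,1)$ on $f_1,\dots,f_n$, where $u$ generates $T$.

For $\tau\in T^n$, let $U[\tau]$ and $U'[\tau]$ be obtained by putting the
values $\tau$ on these links. The set
\begin{equation}
{\cal N}=\{\tau\in T^n:\ U[\tau]\sim U'[\tau]\}
\end{equation}
is the zero set of a family of analytic functions, and contains $\tau_0$. At a
point of $T$ the gradient of a real trace $\varphi$ is invariant under
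$\Ad T$, so it is tangent to $T$. Hence $\nabla_{f_i}\varphi(U(s))$ is tangent
to both families, $U[\tau]$ and $U'[\tau]$. On both it is the same vector
field, which moves $\tau_i$ with velocity
$\nabla\varphi(\tau_1\cdots\tau_n)$. By (A), its flow preserves ${\cal N}$.

The Weyl group and $\Theta$ generate a finite group of automorphisms of $T$,
in which $u$ has trivial stabilizer. We may prescribe the derivatives of a
polynomial on the orbit of $u$ and then average over this group. It follows
that the vectors $\nabla\varphi(u)$ span the tangent space of $T$. The flows
above therefore sweep out a neighborhood of $\tau_0$, and ${\cal N}=T^n$ by
analyticity. Finally, $\sigma U=U[\tau]$ and $\sigma U'=U'[\tau]$ for the same
point $\tau=(u^{m_1+1},u^{m_2},\dots,u^{m_n})$. This proves (B).

\smallskip\noindent
(C) {\it If $U$ is generic and $U\sim U'$, then $U'\in\K U$.}
\smallskip

Take a chain $(p,q,r)$ with shared links $e,e'$. Let $a,b,c$ be links that
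belong, among the three plaquettes, only to $p$, only to $q$ and only to $r$.
Orient $q$ so that $e,e',b$ occur in this cyclic order. Based at the endpoint
$o$ of $e$, the three plaquettes give loops
\begin{equation}
x=Pe,\qquad y=Be'De,\qquad z=Be'RB^{-1},
\end{equation}
where the paths $P,D,R$ contain $a,b,c$ respectively, and $B$ may be empty.
Apply (\ref{sub}) to $p$ with exponents $m,k$ on $a,e$; to $q$ with exponents
$m,k,l$ on $b,e,e'$; and to $r$ with exponents $m,k$ on $c,e'$. All other
exponents are zero. The respective images of $(x,y,z)$ are
\begin{equation}
(x^{1+m+k},\,yx^k,\,z),\quad(xy^k,\,y^{1+m+k+l},\,y^lz),\quad
(x,\,z^ky,\,z^{1+m+k}).\label{moves}
\end{equation}
These moves include the inversion of any one letter, and its deletion. They
also include $x\mapsto xy^{\pm1}$, $y\mapsto yx^{\pm1}$, $y\mapsto z^{\pm1}y$
and $z\mapsto y^{\pm1}z$, each with the other letters fixed. Conjugating by
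inversions gives the multiplications on the opposite side. The sequence
$(x,y)\to(xy,y)\to(xy,x^{-1})\to(y,x^{-1})\to(y,x)$ then exchanges $x$ and
$y$, and $y,z$ are exchanged likewise. By Nielsen's theorem [8], permutations,
inversions and $x\mapsto xy$ generate all the automorphisms of the free group
on $x,y,z$.

By (B), the set of words $w$ such that $\varphi(U(w))\in\B$ for every trace is
stable under (\ref{moves}). It contains $z$. It therefore contains $w(x,y)z$
for every word $w(x,y)$, and also $w(x,y)$, on deleting $z$.

Consider the closed subgroup of $G\times G$ generated by $(U(x),U'(x))$ and
$(U(y),U'(y))$. It projects onto the first factor, since $U$ is generic. In
each of its elements $(g,g')$, the entries are conjugate up to $\Theta$, so
$g=1$ if and only if $g'=1$. It is thus the graph of an injective continuous
homomorphism $\alpha:G\to G$, which is onto because $G$ is connected. On a
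generator of $T$, and hence on $T$, $\alpha$ agrees with some
$\Ad k\circ\theta$. So $\alpha$ itself has this form, possibly with another
$k$. Using now the words $w(x,y)z$, we find that $gU(z)$ and $\alpha(g)U'(z)$
are conjugate up to $\Theta$ for all $g\in G$. The choice $g=U(z)^{-1}$ gives
the last of the equalities
\begin{equation}
U'(x)=\alpha(U(x)),\qquad U'(y)=\alpha(U(y)),\qquad U'(z)=\alpha(U(z)).
\label{three}
\end{equation}

It remains to glue these automorphisms. A {\it frame} on a plaquette $s$ is a
family of automorphisms $\alpha_v=\Ad k_v\circ\theta$, one at each vertex of
$s$, such that
\begin{equation}
\alpha_v(U(s_v))=U'(s_v),\qquad
\alpha_w=\Ad(U'_f)^{-1}\circ\alpha_v\circ\Ad U_f.\label{frame}
\end{equation}
Here $s_v$ is $s$ based at $v$, and $f:v\to w$ runs over the links of $s$. A
solution of the first equation at one vertex extends to a unique frame, since
transport around $s$ returns it to itself. Two adjacent plaquettes admit at
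most one pair of frames that agree on their common link, because their
holonomies generate $G$. Equation (\ref{three}) provides, for every chain,
frames on $p,q,r$ that agree on $e$ and on $e'$.

Consequently each neighbor of an inner plaquette $q$ induces a frame on $q$,
and neighbors attached along different links induce the same one. As $q$ has
at least two shared links, all its neighbors induce the same frame. By
uniqueness, the frames of adjacent inner plaquettes agree on their common
link. A plaquette that is not inner has exactly one shared link. We give it
the frame that agrees there with those of the inner plaquettes through that
link. Now all adjacent frames agree, so by (ii) $\alpha_v$ depends only on
$v$.

Since $X$ is connected and complex conjugation is outer, $\theta$ is the same
everywhere. The second equation (\ref{frame}) says that
$U'_f=\zeta_fk_v\theta(U_f)k_w^{-1}$ with $\zeta_f\in Z$. The first says that
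$\zeta(s)=1$. This proves (C).

\smallskip\noindent
(D) {\it Every operator with a continuous $\K$-invariant kernel belongs to
$\A$.}
\smallskip

Observe first that if $h\in\K$ fixes a generic $U$ on all links except
possibly one link $e$, then $h$ is the identity. By (iii) some plaquette $s$
avoids $e$. Then $\Ad k_v\circ\theta$ fixes $U(s_v)$, and with it a maximal
torus, so $\theta=1$. Each $k_v$ now commutes, modulo $Z$, with the holonomies
of all the loops at $v$ that avoid $e$. These generate $G$, and $G/Z$ has
trivial center, so $k_v\in Z$. Thus $h$ is multiplication by a cocycle equal
to $1$ away from $e$. It equals $1$ on $e$ too, because $e$ lies on a
plaquette.

Number the links $1,\dots,n$. Let $\Pi_j\in\A$ be the projector on the kernel
of $\Delta_j$, that is, integration over $U_j$. For $F_0,\dots,F_n\in\B$, the
operator $F_0\Pi_1F_1\cdots\Pi_nF_n\in\A$ has the kernel
\begin{equation}
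\kappa(U,V)=\prod_{j=0}^nF_j(U^{(j)}),\qquad
U^{(j)}=(V_1,\dots,V_j,U_{j+1},\dots,U_n).\label{ker}
\end{equation}
These kernels span a unital $*$-algebra under {\it pointwise} multiplication.
For almost every $(U,V)$, all the $U^{(j)}$ are generic. If the kernels
(\ref{ker}) do not separate such a pair from $(U',V')$, then (C) gives
$U'^{(j)}=h_jU^{(j)}$ with $h_j\in\K$. The transformations (\ref{K}) act link
by link, so $h_j^{-1}h_{j-1}$ fixes $U^{(j)}$ on all links except possibly the
$j$th. Hence all the $h_j$ coincide, and $(U',V')=(hU,hV)$.

By (SW), every continuous kernel obeying $\kappa(hU,hV)=\kappa(U,V)$ is an
$L^2$ limit of combinations of the kernels (\ref{ker}). The corresponding
operators converge in norm, which proves (D).

Finally, let $S\in\K'$, and let $Q_\lambda$ be the finite rank projector on
$-\sum_e\Delta_e\leq\lambda$. Then $Q_\lambda SQ_\lambda$ has a polynomial
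invariant kernel, and converges strongly to $S$ as $\lambda\to\infty$. So
$S\in\A$, and (\ref{main}) is established.

Several consequences follow, which we state for trivial $\Theta$. On the
physical subspace $\Hs_{phys}$ of gauge invariant states, $\K$ acts through
the Abelian group $H^1(X;Z)$, whose characters $\eta$ are 't Hooft's electric
fluxes. With $B(\Hs)$ denoting all bounded operators on $\Hs$, equation
(\ref{main}) becomes
\begin{equation}
\Hs_{phys}=\bigoplus_\eta\Hs_\eta,\qquad
\A|_{\Hs_{phys}}=\bigoplus_\eta B(\Hs_\eta).\label{sect}
\end{equation}
In particular, the elementary loops act irreducibly on $\Hs_{phys}$ if space
is simply connected, or if $G$ has trivial center.

Between spin networks no limit is needed. Let $\Psi,\Psi'$ be gauge invariant
polynomials with the same flux. Then {\it $|\Psi\rangle\langle\Psi'|$ is a
finite polynomial in the plaquette loops $W_\rho(s)$ and the smeared dual
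loops (\ref{pi}).} Indeed, the $*$-algebra $\A_0$ of such polynomials contains
$Q_\lambda$ and is weakly dense in $\K'$. So the finite dimensional spaces
$Q_\lambda\A_0Q_\lambda$ and $Q_\lambda\K'Q_\lambda$ are equal.

If Wilson loops of any size are allowed, the flux sectors are joined:
\begin{equation}
\{W_\rho(\gamma),\om_g(e)\}''=\K_0'.\label{all}
\end{equation}
To see this, note that for almost every $U$ no $\chi_\rho(U(\gamma))$ vanishes
on a simple closed path. If $U$ and $\zeta U$ then have the same Wilson loops,
$\zeta(\gamma)=1$ on all such paths, and $\zeta$ is a gauge transformation. So
(C) holds for the enlarged algebra with $\K_0$ in place of $\K$, and (D) is
unchanged. Equation (\ref{all}) is the non-Abelian form of the completeness
asserted in [1].

We can also decide which operators deserve to be called topological. Let $X$
be a region, obeying (i)-(iii), of a larger finite lattice; for instance, the
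complement of a tube around a dual loop $\Gamma$. Then {\it a physical
operator commutes with all the elementary loops of $X$ if and only if it is a
weak limit of sums of products $\om_\zeta O$.} Here $\zeta$ is a cocycle of
$X$, extended by $1$, and $O$ is a gauge invariant operator on the links
outside $X$.

Such products clearly commute with $\A$. Conversely, let $\Pi$ be the
projector on physical states, and let $S=\Pi S\Pi$ commute with $\A$. By
(\ref{main}), $S\in\K''\otimes B(\Hs_{out})$. So $S$ is a weak limit of sums
of terms $\Pi(\om_\zeta k\otimes O)\Pi$, with $k\in\K_0$. The Gauss law lets
us trade $k$ for its inverse acting on the outer links, where it is absorbed
in $O$. The two projectors then replace $O$ by its gauge average, as required.
Thus an operator that can be detected only near $\Gamma$ is made of the 't
Hooft operators in (\ref{da}) and of operators supported near $\Gamma$. There
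are no other disorder loops.

Neither the connectedness of $G$ nor condition (iii) can be dropped. Take
first $G=SU(3)$, and $n\geq2$ plaquettes that share one link and are otherwise
disjoint. Physical states are functions of the holonomies $a_0,\dots,a_n$ of
the paths joining the ends of that link. The transposition $a_i\mapsto a_i^T$
commutes with all the elementary loops, since $g^T$ is conjugate to $g$. But
in the gauge $a_0=1$ it sends $\tr(a_1a_2a_1^{-1}a_2^{-1})$, which is not real
in general, to its complex conjugate. So (\ref{sect}) fails, although this
lattice is contractible.

Take next the quaternion group $G=Q_8$, on a periodic $L\times L$ lattice with
$L\geq4$ even. Color the plaquettes as a chessboard, and group those of each
color in pairs. Assign to both members of each pair one of the three
nontrivial elements of $G/Z={\mathbb Z}_2^2$. The product of all these values
is trivial, so they are the plaquette holonomies, modulo $Z$, of some
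configuration $U^0$. Each link lies on just one black plaquette, so
$\prod_eU^0_e\in Z$. Define
\begin{equation}
\psi(\epsilon U^0)=\prod_e\epsilon_e\quad(\epsilon_e=\pm1),\qquad
\psi=0\ \hbox{elsewhere}.
\end{equation}
The noncentral conjugacy classes are the pairs $\{g,-g\}$. Hence $\psi$ is an
eigenvector of every $W_\rho(s)$ and every $\om_g(e)$.

A gauge transformation moves the support of $\psi$ to a disjoint set unless
$k_v=\pm g$ for a single $g$. In that case it fixes $\psi$, because each
vertex has four links and $\prod_egU^0_eg^{-1}(U^0_e)^{-1}=1$. The gauge
average of $\psi$ is therefore nonzero. We obtain $3^{L^2/2}$ orthogonal
physical states, each spanning a line invariant under all the elementary
loops, although there are only four flux sectors.

The closest earlier work is that of Casini, Huerta, Mag\'an and Pontello [5].
They construct lattice Wilson loops out of plaquette and electric operators,
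and identify the center and its characters as the labels of the loops that are
not locally generated. That physical picture is theirs. What (\ref{main}) adds
is the exact commutant, so that every gauge invariant operator is accounted
for, in every sector of external charges. The two examples show that this
equality cannot follow from an argument valid for all compact groups or for
all lattices.

Haag duality for the algebras of all gauge invariant operators is proved in
[6]. Whether Wilson loops of all sizes separate gauge orbits is a different
question. It was studied for classical groups in [9], and for some groups the
answer is negative [10]. Our proof needs only generic orbits, and so covers
these groups too. Among our tools, algebras closed under
$\nabla F\cdot\nabla F'$ appear in invariant theory [11]. The flows in (B) are
analogous to Goldman's twist flows, and the use of Nielsen moves on generic
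tuples is familiar from the ergodic theory of representation varieties [12].

We turn now to the dynamics. For $G=SU(N)$, the Kogut-Susskind Hamiltonian
[13] is, up to normalizations,
\begin{equation}
H=-\frac{g_0^2}{2}\sum_e\Delta_e-\frac1{g_0^2}\sum_s{\rm Re}\tr U(s).
\label{ks}
\end{equation}
By (\ref{pi}) it is written entirely in terms of $W$ and $\om$. Conversely,
{\it the individual terms of (\ref{ks}) generate $\K'$, where $\Theta$ is
trivial for $N=2$ and is generated by charge conjugation for $N\geq3$.} In
view of (\ref{main}), we only have to produce all the traces of one plaquette
from $f={\rm Re}\tr$. For $N=2$ they are polynomials in $f$.

For $N\geq3$, let ${\cal C}$ be the algebra of polynomial class functions
$\varphi$ such that $\varphi(U(s))$ lies in the von Neumann algebra generated
by the terms of (\ref{ks}). The proof of (A) shows that ${\cal C}$ is closed
under $\nabla\varphi\cdot\nabla\varphi'$. On the diagonal torus, with angles
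$t_j$ and metric $\sum dt_j^2$, we have $f=\sum\cos t_j$. Its gradient has
components
\begin{equation}
v_j(t)=-\sin t_j+\frac1N\sum_l\sin t_l .
\end{equation}
Solve $\partial_\tau S=-\frac12|\nabla S|^2$ for small $\tau$, with $S=f$ at
$\tau=0$. Recursively, the Taylor coefficients of $S$ in $\tau$ lie in
${\cal C}$. The characteristics are the lines $t+\tau v(t)$, travelled with
velocity $\nabla S$. Hence
\begin{equation}
\frac{d^m}{d\tau^m}f(t+\tau v(t))\Big|_{\tau=0}
=(\partial_\tau+\nabla S\cdot\nabla)^mf\Big|_{\tau=0}\in{\cal C}.
\end{equation}
If ${\cal C}$ does not separate $t$ from $t'$, it follows, with $v'=v(t')$,
that
\begin{equation}
\sum_j\cos(t_j+\tau v_j)=\sum_j\cos(t'_j+\tau v'_j)\qquad
\hbox{for all }\tau.\label{freq}
\end{equation}
The function $f$ is not constant along any fixed direction in $T$. So for
almost every $t$, the only integer relations among the $v_j$ are the multiples
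of $\sum v_j=0$. The $2N$ frequencies $\pm v_j$ are then distinct. After a
permutation, (\ref{freq}) forces $v'_j=\epsilon_jv_j$ and
$t'_j=\epsilon_jt_j$ modulo $2\pi$, with $\epsilon_j=\pm1$. Since
$\sum v'_j=0$, all the signs are equal. Thus every trace takes the same value
at $t$ and $t'$, and belongs to ${\cal C}$ by (SW). This proves the claim.

On a periodic cubic lattice, the physical operators that commute with every
term of (\ref{ks}) therefore form an algebra of dimension at most $2N^d$,
whatever the volume. Pure $SU(N)$ lattice gauge theory has no exact Hilbert
space fragmentation, in the sense of an exponentially large commutant [14].
The fragmentation found in [15] for an effective Hamiltonian has no exact
counterpart of this kind.

It remains to remove the lattice. Let $M$ be ${\mathbb R}^d$, or a closed
connected piecewise linear manifold, with $d\geq2$. The Hilbert space $\Hs_M$
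of the L.R. is the completed union of the physical spaces of all finite
piecewise linear graphs in $M$. It is an orthogonal sum of spaces of spin
networks, one for each graph labelled by nontrivial representations [16].
Wilson loops and the group $H^1(M;Z)$ act on it as before.

Let $\Sigma$ be a two-sided open $(d-1)$-disc. Subdivide a given graph so that
each link lies in the closure of $\Sigma$ or meets it at most at its ends. At
each vertex on $\Sigma$, multiply on the left by $hgh^{-1}$ the holonomies of
the links that leave towards the positive side. Then average over $h$,
independently at each vertex. This operation is gauge invariant and compatible
with enlarging or subdividing the graph, so it defines a bounded operator
$\om_g(\Sigma)$. It preserves each labelled graph, and reduces to (\ref{om})
when $\Sigma$ meets the graph in a single crossing. For $U(1)$ it is the
exponential of the electric flux, as in [1].

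We claim that {\it for every $\delta>0$, the operators $W_\rho(\gamma)$ and
$\om_g(\Sigma)$, with $\gamma$ the boundary of a triangle of diameter less
than $\delta$ and $\Sigma$ of diameter less than $\delta$, satisfy}
\begin{equation}
\{W_\rho(\gamma),\om_g(\Sigma)\}'=\{\om_\zeta:\ \zeta\in H^1(M;Z)\}''.
\label{cont}
\end{equation}
The right side is clearly contained in the left. For the converse, let $X$ be
a triangulation of $M$, or of a large cube in ${\mathbb R}^d$, with mesh less
than $\delta$ and obeying (iii). Let $\Hs_X\subset\Hs_M$ be its physical
space. This is precisely the space of vectors fixed by all the small
$\om_g(\Sigma)$ whose discs avoid the links of $X$. Indeed, a labelled graph
not contained in those links is crossed just once by some such disc. On its
spin networks $\om_g(\Sigma)$ is the number $\chi_\rho(g)/\dim\rho$, which
differs from $1$ for suitable $g$.

Any $S$ in the left side of (\ref{cont}) therefore preserves $\Hs_X$, where it
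commutes with all the elementary loops of $X$. By (\ref{sect}), and since
$H^1(X;Z)=H^1(M;Z)$, it is a number on each flux sector of $\Hs_X$. Every
finite graph lies in some such $X$, so the spaces $\Hs_X$ form a directed
family with dense union. These numbers thus depend only on the flux, which
proves (\ref{cont}). In ${\mathbb R}^d$, arbitrarily small Wilson loops and
dual loops act irreducibly.

In summary, the completeness of the Abelian dual algebra extends to every
compact connected gauge group, once the dual loops are labelled by conjugacy
classes. Its topological character extends only to the center. The two facts
are tied together by (\ref{main}) and (\ref{cont}): the topological operators
on closed surfaces generate exactly the commutant of the elementary loops.

Our continuum statement is kinematical. It concerns the L.R. rather than the
Fock representation, and we have constructed neither a continuum Yang-Mills
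Hamiltonian nor a symmetry that exchanges $W$ and $\om$. We leave open the
inclusion of charged matter, and the determination of the commutant for
disconnected groups, where the example of $Q_8$ shows that it can be much
larger.

\begin{thebibliography}{99}
\bibitem{1} L. Leal, ``Electric-magnetic duality and the `Loop
Representation' in Abelian gauge theories'', arXiv:hep-th/9603006.
\bibitem{2} G. 't Hooft, Nucl. Phys. B138 (1978) 1; B153 (1979) 141.
\bibitem{3} D. S. Freed, G. W. Moore and G. Segal, Ann. Phys. 322 (2007) 236.
\bibitem{4} D. Gaiotto, A. Kapustin, N. Seiberg and B. Willett, JHEP 02 (2015)
172.
\bibitem{5} H. Casini, M. Huerta, J. M. Mag\'an and D. Pontello, ``Entropic
order parameters for the phases of QFT'', arXiv:2008.11748, Section 2.2 and
Appendix B.
\bibitem{6} D. Harlow, S.-H. Shao, J. Sorce and M. Srivastava, ``Disjoint
additivity and local quantum physics'', arXiv:2509.03589.
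\bibitem{7} N. Bourbaki, {\it Lie Groups and Lie Algebras}, Chapter 9
(Springer, 2005).
\bibitem{8} J. Nielsen, Math. Ann. 91 (1924) 169.
\bibitem{9} A. Sengupta, Proc. Amer. Math. Soc. 121 (1994) 897; T. L\'evy,
``Wilson loops in the light of spin networks'', arXiv:math-ph/0306059.
\bibitem{10} M. Larsen, Israel J. Math. 88 (1994) 253.
\bibitem{11} R. Mendes and M. Radeschi, Geom. Funct. Anal. 30 (2020) 536.
\bibitem{12} W. M. Goldman, Invent. Math. 85 (1986) 263; T. Gelander, Israel
J. Math. 168 (2008) 67.
\bibitem{13} J. Kogut and L. Susskind, Phys. Rev. D11 (1975) 395.
\bibitem{14} S. Moudgalya and O. I. Motrunich, Phys. Rev. X12 (2022) 011050.
\bibitem{15} A. N. Ciavarella, C. W. Bauer and J. C. Halimeh, Phys. Rev. D112
(2025) L091501, arXiv:2502.03533.
\bibitem{16} A. Ashtekar and J. Lewandowski, J. Math. Phys. 36 (1995) 2170;
J. C. Baez, Adv. Math. 117 (1996) 253.
\end{thebibliography}

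\end{document}
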